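\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cnst}[thm]{Construction}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

\title{Reed--Solomon Codes Against Insertions and Deletions:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Con, Shpilka and Tamo proved that over fields of size $O(n^{4k-2})$ some $[n,k]$ Reed--Solomon codes correct $n-2k+1$ adversarial insertions and deletions, which is the most that a linear code can correct.

We prove this theorem by a short direct count. The proof has no matrices, determinants or ranks. The only fact it needs about polynomials is that a nonzero polynomial has no more roots than its degree. It shows that for every prime power $q\ge n^{4k-2}$, at least half of all evaluation vectors give such a code. As a complement, we give a greedy construction over a smaller field.
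\end{abstract}

\section{Introduction}

Classical error-correcting codes protect a word against changes to its symbols, and they rely on the receiver knowing the position of every symbol. Insertions and deletions (insdel errors) take this knowledge away. Codes for such errors go back to Levenshtein \cite{Lev66}, and interest in them has grown with the development of DNA-based storage.

For a Reed--Solomon code (RS-code), the ability to correct insdel errors depends on the evaluation points and on their order. Con, Shpilka and Tamo \cite{CST23} showed that a suitable choice over a large field makes the code as good as any linear code can be. Their proof, and the later ones that we know, show that certain matrices built from the evaluation points have full rank.

In this paper we show that the matrices are unnecessary. We fix two polynomials, count the evaluation vectors for which their codewords can be confused, and sum over the pairs of polynomials.

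\subsection{Basic definitions and notation}

We write $[n]=\{1,\ldots,n\}$, and $\Fq$ is the field with $q$ elements. A vector $I\in[n]^\ell$ is \emph{increasing} if $I_1<\cdots<I_\ell$.

\begin{defi}
An \emph{insdel error} removes one symbol from a word or adds one symbol at any position. A code \emph{corrects $e$ insdel errors} if no word can be reached from two different codewords by at most $e$ errors from each.
\end{defi}

The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:lcs}
If a code of length $n$ does not correct $n-\ell$ insdel errors, then two distinct codewords have a common subsequence of length $\ell$.
\end{lemma}
\begin{proof}
Some codeword $c$ can be turned into another codeword $c'$ by at most $2(n-\ell)$ errors. The lengths are equal, so half of these errors are deletions. Hence at least $\ell$ symbols of $c$ survive in $c'$, in their original order.
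\end{proof}

\begin{defi}
For $\alpha\in\Fq^n$ with distinct coordinates, the $[n,k]_q$ RS-code with evaluation vector $\alpha$ is
\[
\RS_k(\alpha)=\{(f(\alpha_1),\ldots,f(\alpha_n)) : f\in\Fq[x],\ \deg f<k\}\;.
\]
\end{defi}

\subsection{Previous results}\label{sec:prev}

The half-Singleton bound of Cheng, Guruswami, Haeupler and Li \cite{CGHL21} says that an $[n,k]$ linear code with $2k-1\le n$ corrects at most $n-2k+1$ insdel errors. The main theorem of \cite{CST23} is that RS-codes attain it.

\begin{thm}[\cite{CST23}, Theorem 1.8 in the arXiv version]\label{thm:cst}
Whenever $1\le 2k-1\le n$, there is an $[n,k]_q$ RS-code with $q=O(n^{4k-2})$ that corrects $n-2k+1$ insdel errors.
\end{thm}

The original proof adapts a criterion of Safavi-Naini and Wang \cite{SW02} to reduce the problem to the invertibility of a family of Vandermonde-like matrices. It shows by induction that each symbolic determinant has a monomial that does not cancel, and then applies the Schwartz--Zippel lemma. As noted in \cite{CGLZ25}, a field of size about $k^2\binom{n}{2k-1}^2+n^2$ is enough for this argument. Con, Guo, Li and Zhang \cite{CGLZ25} used taller matrices of the same kind to come within $\varepsilon n$ of the bound over fields of linear size.

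The simplest earlier argument that we know is due to Verma, Hollanti and Tajeddine \cite{VHT26}, who reveal these matrices one row at a time. They bound the number of rows that compare a coordinate with itself, move those rows to the top, and note that every row involves a new evaluation point. For each later row they find, in the orthogonal complement of the rows above it, a nonzero function that must vanish at the new point unless the rank grows. Their goal is a small field, but their estimate also applies to square matrices and then yields Theorem~\ref{thm:cst}.

Union bounds over pairs of messages also have a history in this area. They are used for random linear codes in \cite{CGHL21} and for randomly permuted codes in \cite{LTZ26}. For $k=2$, Liu and Xing \cite{LX21} describe a confusable pair of codewords by a single affine map, and obtain optimal codes with $q=O(n^5)$. Also for $k=2$, Beelen, Con, Gruica, Montanucci and Yaakobi \cite{BCGMY25} fix this map and count the evaluation vectors that fit it. Our proof belongs to this line of arguments. The new point is that such a count reaches the half-Singleton bound exactly, for every $k$.

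\subsection{Our results}

Our main result is a counting proof of the following form of Theorem~\ref{thm:cst}.

\begin{restatable}{thm}{counting}\label{thm:count}
Let $1\le 2k-1\le n$, and let $q\ge n^{4k-2}$ be a prime power. Then at least half of the vectors $\alpha\in\Fq^n$ have distinct coordinates and define a code $\RS_k(\alpha)$ that corrects $n-2k+1$ insdel errors.
\end{restatable}

Taking $q$ to be a power of two between $n^{4k-2}$ and $2n^{4k-2}$ gives Theorem~\ref{thm:cst}, with an absolute constant in the $O(\cdot)$.

The count is cruder, by a factor $k^{O(k)}$, than the finer estimate quoted in Section~\ref{sec:prev}. For readers interested in that estimate we add a second result, which is not needed for Theorem~\ref{thm:cst}.

\begin{restatable}{thm}{greedy}\label{thm:greedy}
Let $k\ge2$ and $2k-1\le n$, and let $q$ be a prime power with
\[
q\ \ge\ n+2(k-1)\binom{n-1}{2k-2}\binom{n}{2k-1}\;.
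\]
Then an $[n,k]_q$ RS-code that corrects $n-2k+1$ insdel errors can be found deterministically in time polynomial in $q$.
\end{restatable}

This threshold is less than $n+\frac{4k^2}{n}\binom{n}{2k-1}^2$. For $n=2k$ it is less than $8k^3$, whereas the polynomial-time construction of \cite{BCGMY25} has $q=O(k^4)$.\footnote{We claim no record for the field size in general. For $k=2$ the optimal size is $\Theta(n^3)$ \cite{CST23,CST24}. Also, \cite[Table I]{ZSZG26} attributes to \cite{CST23} a bound $O(k^5(en/(k-1))^{4k-4})$, which does not appear in the version that we consulted.} We do not reprove the explicit algebraic constructions of \cite{CST23}.

\subsection{Proof idea}

A code fails when two polynomials $f\ne g$ satisfy $2k-1$ equations of the form $f(\alpha_i)=g(\alpha_j)$. The proofs in \cite{CST23,CGLZ25,VHT26} read these as linear equations in $f$ and $g$, and must show that they are independent. We fix $f$ and $g$ and read them as equations in $\alpha$. The system is then triangular: as observed in \cite{VHT26}, each equation involves a new point. That point has at most $k-1$ possible values.

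The pair $(f,g)$ has $2k$ coefficients, but two of them can be normalized away, because the equations survive when we add the same constant to $f$ and $g$ or scale both. This leaves $2k-2$ parameters against $2k-1$ equations. So only an $O_{n,k}(1/q)$ fraction of the evaluation vectors can fail.

\subsection{Organization}

Section~\ref{sec:count} proves Theorem~\ref{thm:count}, and Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy}. Section~\ref{sec:open} lists open questions.

\section{Counting the optimal Reed--Solomon codes}\label{sec:count}

From now on $\ell=2k-1$, and all polynomials lie in $\Fq[x]$ and have degree less than $k$.

\subsection{The equations of a bad vector}

Call $\alpha\in\Fq^n$ \emph{bad} if its coordinates are distinct and $\RS_k(\alpha)$ does not correct $n-\ell$ insdel errors. An \emph{alignment} is a pair $(I,J)$ of increasing vectors in $[n]^\ell$. A pair of polynomials $(f,g)$ is \emph{proper} if $f\ne g$ and neither is constant.

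\begin{prop}\label{prop:witness}
If $\alpha$ is bad, then there are an alignment $(I,J)$ and a proper pair $(f,g)$, with $f$ monic and $f(0)=0$, such that
\begin{equation}\label{eq:match}
f(\alpha_{I_t})=g(\alpha_{J_t})\qquad\text{for } t=1,\ldots,\ell\;.
\end{equation}
\end{prop}
\begin{proof}
Lemma~\ref{lem:lcs} gives an alignment and polynomials $f\ne g$ satisfying \eqref{eq:match}. If one of them were constant, the other would equal that constant at $\ell\ge k$ distinct points, forcing $f=g$. So the pair is proper. Now subtract $f(0)$ from both polynomials and divide both by the leading coefficient of $f$. The pair remains proper and still satisfies \eqref{eq:match}.
\end{proof}

The \emph{pivots} of an alignment are the indices $m_t=\max(I_t,J_t)$. Since $I$ and $J$ are increasing, $m_1<\cdots<m_\ell$.

\begin{lemma}\label{lem:pivot}
Fix an alignment, a proper pair $(f,g)$, and $t\in[\ell]$. For any values of $\alpha_1,\ldots,\alpha_{m_t-1}$, the $t$th equation in \eqref{eq:match} holds for at most $k-1$ values of $\alpha_{m_t}$.
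\end{lemma}
\begin{proof}
According as $I_t>J_t$, $I_t<J_t$ or $I_t=J_t$, the equation says that $\alpha_{m_t}$ is a root of
\[
f(x)-g(\alpha_{J_t}),\qquad f(\alpha_{I_t})-g(x)\qquad\text{or}\qquad f(x)-g(x)\;.
\]
This polynomial has degree less than $k$, and it is nonzero because the pair is proper.
\end{proof}

\subsection{Bad vectors are rare}

We recall the statement and complete its proof.

\counting*

\begin{proof}
At most $\binom n2q^{n-1}\le q^n/2$ vectors have a repeated coordinate. If $k=1$ there are no proper pairs, hence no bad vectors, and we are done. Assume that $k\ge2$, so that $n\ge\ell\ge3$.

We count the bad vectors using Proposition~\ref{prop:witness}. There are $\binom n\ell^2$ alignments, $1+q+\cdots+q^{k-2}\le2q^{k-2}$ choices of $f$, and at most $q^k$ choices of $g$. Having fixed these, choose $\alpha_1,\ldots,\alpha_n$ in order. By Lemma~\ref{lem:pivot}, there are at most $k-1$ options at each of the $\ell$ pivots, and there are at most $q$ at every other index. The number of bad vectors is therefore at most
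\[
\binom n\ell^2\cdot 2q^{2k-2}\cdot(k-1)^\ell q^{n-\ell}
=2(k-1)^\ell\binom n\ell^2q^{n-1}\;.
\]
Since $(\ell!)^2=\prod_{t=1}^{\ell}t(\ell+1-t)\ge\ell^\ell\ge2^\ell(k-1)^\ell$, this is at most $2^{1-\ell}n^{2\ell}q^{n-1}$. So the fraction of vectors that are bad or have a repeated coordinate is at most
\[
\frac{2^{1-\ell}n^{2\ell}+\binom n2}{q}\le\frac{n^{2\ell}}{2q}\le\frac12\;.\qedhere
\]
\end{proof}

\begin{remark}
Both normalizations of $f$ are needed. A union bound over all $q^{2k}$ pairs requires common subsequences of length $2k+1$ before it gains a factor of $1/q$, and so misses the half-Singleton bound by two errors.
\end{remark}

\section{A greedy construction for any $k$}\label{sec:greedy}

The factor $(k-1)^\ell$ above comes from paying for a choice of root at every pivot. Tracking a dimension avoids this cost. That idea is the one behind the row exposure of \cite{VHT26}, and this section is a deterministic variant of their argument.

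\greedy*

Given an alignment and $0\le t\le\ell$, let $W_t$ be the vector space of all pairs of polynomials that satisfy the first $t$ equations in \eqref{eq:match}. Note that $\dim W_0=2k$, and that $W_{t-1}$ depends only on the points $\alpha_i$ with $i<m_t$.

\begin{cnst}\label{cnst:greedy}
For $m=1,\ldots,n$, choose $\alpha_m$ as follows. Go over the alignments that have $m$ as a pivot, say $m=m_t$. If $W_{t-1}$ contains a proper pair, select one, and forbid the values of $\alpha_m$ for which it satisfies the $t$th equation. Let $\alpha_m$ be any element of $\Fq\setminus\{\alpha_1,\ldots,\alpha_{m-1}\}$ that has not been forbidden in this step.
\end{cnst}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
At most $2\binom{n-1}{\ell-1}\binom n\ell$ alignments contain the index $m$. By Lemma~\ref{lem:pivot}, each forbids at most $k-1$ values. The assumption on $q$ therefore leaves a choice for $\alpha_m$.

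Suppose that the resulting vector is bad. By Proposition~\ref{prop:witness}, for some alignment the space $W_\ell$ contains a proper pair $(f,g)$. This pair lies in every $W_{t-1}$, so at each pivot $m_t$ the construction selected a pair in $W_{t-1}$ and kept it out of $W_t$. Hence $W_0\supsetneq W_1\supsetneq\cdots\supsetneq W_\ell$, and $\dim W_\ell\le2k-\ell=1$. But $W_\ell$ contains the linearly independent pairs $(f,g)$ and $(1,1)$, a contradiction.

For the running time, there are at most $nq$ alignments, and Gaussian elimination gives a basis of each $W_{t-1}$. The pairs that are not proper form the union of three subspaces $U_1,U_2,U_3$, given by the conditions that $f$ is constant, that $g$ is constant, and that $f=g$. If some $U_i$ contains the whole basis, there is no proper pair. Otherwise take basis vectors $w_i\notin U_i$ for $i=1,2,3$, and let $S$ be their span. Since $q\ge3$, the three subspaces cover at most $3|S|/q-2<|S|$ elements of $S$. Searching the at most $q^3$ elements of $S$ thus finds a proper pair, and the forbidden values are found by trying all of $\Fq$.
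\end{proof}

\section{Open questions}\label{sec:open}

The count in Section~\ref{sec:count} treats every polynomial as if it took each value $k-1$ times, although a typical polynomial has much smaller fibers on average. Can a count that uses this fact give the linear field sizes of \cite{CGLZ25,VHT26}, still with no rank argument?

For fixed $k\ge3$ we do not know the smallest field over which RS-codes attain the half-Singleton bound. The lower bound of \cite{CST23} has exponent $(2k-1)/(k-1)$ in $n$, which is far from the exponents obtained here.

\begin{thebibliography}{BCGMY25}

\bibitem[BCGMY25]{BCGMY25}
P.~Beelen, R.~Con, A.~Gruica, M.~Montanucci, and E.~Yaakobi.
Reed--Solomon codes against insertions and deletions: Full-length and rate-$1/2$ codes.
arXiv:2501.11371, 2025.

\bibitem[CGHL21]{CGHL21}
K.~Cheng, V.~Guruswami, B.~Haeupler, and X.~Li.
Efficient linear and affine codes for correcting insertions/deletions.
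In \emph{Proc.\ SODA}, 2021.

\bibitem[CGLZ25]{CGLZ25}
R.~Con, Z.~Guo, R.~Li, and Z.~Zhang.
Random Reed--Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets.
In \emph{Proc.\ ICALP}, 2025. arXiv:2407.07299.

\bibitem[CST23]{CST23}
R.~Con, A.~Shpilka, and I.~Tamo.
Reed Solomon codes against adversarial insertions and deletions.
\emph{IEEE Trans.\ Inform.\ Theory}, 69(5):2991--3000, 2023. arXiv:2107.05699.

\bibitem[CST24]{CST24}
R.~Con, A.~Shpilka, and I.~Tamo.
Optimal two-dimensional Reed--Solomon codes correcting insertions and deletions.
\emph{IEEE Trans.\ Inform.\ Theory}, 70(7):5012--5016, 2024.

\bibitem[Lev66]{Lev66}
V.~I. Levenshtein.
Binary codes capable of correcting deletions, insertions, and reversals.
\emph{Soviet Physics Doklady}, 10(8):707--710, 1966.

\bibitem[LTZ26]{LTZ26}
H.~Liu, C.~Tang, and Z.~Zhou.
The insertion-deletion distance of linear codes under random coordinate permutations.
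arXiv:2611.32240, 2026.

\bibitem[LX21]{LX21}
S.~Liu and C.~Xing.
Bounds and constructions for insertion and deletion codes.
arXiv:2111.14026, 2021.

\bibitem[SW02]{SW02}
R.~Safavi-Naini and Y.~Wang.
Traitor tracing for shortened and corrupted fingerprints.
In \emph{ACM Workshop on Digital Rights Management}, 2002.

\bibitem[VHT26]{VHT26}
N.~Verma, C.~Hollanti, and R.~Tajeddine.
Algebraic geometry codes approach the half-Singleton bound with constant field size.
arXiv:2609.05017, 2026.

\bibitem[ZSZG26]{ZSZG26}
Y.~Zhang, Y.~Sun, X.~Zhang, and G.~Ge.
Random Reed--Solomon codes correcting permutations, insertions, and deletions over polynomial-size alphabets.
arXiv:2606.22344, 2026.

\end{thebibliography}

\end{document}
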